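\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}

\def\h{\hat{h}}
\def\f{{\mathfrak f}}
\def\p{{\mathfrak p}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\tor{\mathrm{tor}}
\def\ord{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Petsche's Bounds for Small Points]{A Short Proof of Petsche's Bounds for \\ Small Points on Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an elliptic curve with Szpiro ratio $\sigma$ over a number field of degree $d$, Petsche bounded the number of rational torsion points from above, and the canonical height of the other rational points from below, polynomially in $d$ and $\sigma$. We give a short proof of both theorems. The analytic estimates of the original argument, including Elkies' inequality, are replaced by an integral of sawtooth functions and the expansion of a Vandermonde determinant. The constants improve, and the torsion bound becomes $O(\sigma^2+d\log d)$.
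\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic curve $E$ over a number field $k$ of degree $d$. By Merel's theorem \cite{Merel} the order of $E(k)_{\tor}$ is bounded in terms of $d$, but explicit versions of that theorem, such as Parent's \cite{Parent}, grow at least exponentially. Petsche \cite{Petsche} showed that a polynomial bound is possible if it may also involve the Szpiro ratio $\sigma$. In terms of the minimal discriminant $\Delta_{E/k}$ and the conductor $\f_{E/k}$, this is
\[
\sigma=D/F,\qquad\text{where}\quad D=\log|\N_{k/\Q}(\Delta_{E/k})|,\quad F=\log|\N_{k/\Q}(\f_{E/k})|,
\]
with $\sigma=1$ when there is no bad reduction. One always has $\sigma\geq1$. The purpose of this paper is to give a simpler proof of Petsche's two theorems. We state them using the quantity
\[
N_0=\max\{2\sigma^2,\ 160d\log(160d)\}\ \leq\ 160d\sigma^2\log(160d).
\]

\begin{thm}\label{torsion}
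Every elliptic curve $E$ of Szpiro ratio $\sigma$ over a number field $k$ of degree $d$ satisfies
\[
|E(k)_{\tor}|<288N_0\leq 46080\,d\sigma^2\log(160d).
\]
\end{thm}

This contains Theorem 1 of \cite{Petsche}, where the bound is $134861\,d\sigma^2\log(104613\,d\sigma^2)$. Earlier, Hindry and Silverman had obtained a bound exponential in $d$ and $\sigma$ \cite{HS88}, and a bound $O(d\log d)$ for curves with everywhere good reduction \cite{HS99}.

\medskip

The second theorem concerns Lang's conjecture, according to which the canonical height of a non-torsion point $P\in E(k)$ is at least $c(k)D$ for some $c(k)>0$.

\begin{thm}\label{lang}
For $E/k$ as in Theorem~\ref{torsion}, every point $P\in E(k)$ of infinite order satisfies
\[
\h(P)>\frac{D}{13824\,d\sigma^2N_0^2}\geq\frac{\log|\N_{k/\Q}(\Delta_{E/k})|}{4\cdot10^8\,d^3\sigma^6\log^2(160d)}.
\]
\end{thm}

This contains Theorem 2 of \cite{Petsche}, where the denominator is $10^{15}d^3\sigma^6\log^2(104613\,d\sigma^2)$. The first inequality of this kind, with exponential dependence on $d$ and $\sigma$, is in \cite{HS88}, and David \cite{David} obtained a polynomial one by transcendence methods. Recently Gao and Gu \cite{GaoGu} proved related theorems for semistable abelian varieties, using adelic line bundles, the arithmetic Hilbert--Samuel formula and a zero estimate. For semistable elliptic curves their height bound has $\sigma^4$ in place of $\sigma^6$, an improvement that we do not pursue.

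\medskip

We keep the framework of \cite{HS99} and \cite{Petsche}: the sum $\sum_{i\neq j}\h(P_i-P_j)$ is bounded below place by place, after the pigeonhole principle has been applied at one archimedean place. The simplification is in the local estimates. Petsche's proof requires three of them:
\begin{itemize}
\item Elkies' inequality with explicit dependence on the $j$-invariant, proved by harmonic analysis on the complex torus in \cite[Appendix A]{BakerPetsche};
\item a lower bound for the archimedean local height near the origin, quoted from \cite{HS88} and \cite{HS99};
\item a non-archimedean inequality, proved with Fourier series and a count of cosets.
\end{itemize}
We use none of these, and the $j$-invariant does not appear. At every place, the main term of the local height is a Bernoulli polynomial on the circle $\R/\Z$. Lemma~\ref{gaps} shows that each arc of this circle which the points avoid makes a positive contribution to the sum. At the finite places, rational points avoid certain arcs automatically. At one archimedean place, we empty a semicircle by discarding half of the points. The rest of the local height is nonnegative at the finite places. At the infinite places, Lemma~\ref{vander} controls it by lifting the points to $\C^\times$ and bounding a Vandermonde determinant by its largest term times its number of terms.

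Several of these steps have precedents. Vandermonde determinants were used to bound such sums by Mahler \cite{Mahler}. Baker \cite{Baker} adapted Mahler's method to rational maps and deduced a form of Elkies' inequality with a constant depending on the curve, and Wilms \cite{Wilms} gave a proof by determinants of theta functions. The integral identity behind Lemma~\ref{gaps} is classical (compare \cite{Watson}), and the case of that lemma needed at the finite places is essentially \cite[Prop.~1.2]{HS90}. Strips in the complex torus, rather than small parallelograms, are also used in \cite{GaoGu}. Multiplication by $12$ is a device from \cite{HS88} and \cite{SilvermanLang}. Our use of the Cauchy--Schwarz inequality is Petsche's use of Jensen's inequality, in the form given to it in \cite{SilvermanLang}. Finally, $N_0$ is a maximum rather than a product only because we keep the finite and infinite places apart, which could also be done with the estimates of \cite{Petsche}.

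\section{Local Heights on Elliptic Curves}\label{background}

This section lists the textbook facts on which the proof depends.

For a place $v$ of $k$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put $d_v=[k_v:\Q_v]$. The canonical height $\h$ is a nonnegative quadratic form on $E(k)$ which vanishes on torsion points \cite[Thm.~VIII.9.3]{SilvermanI}. We normalize it as in \cite{Petsche}, so that the N\'eron local heights $\lambda_v$ satisfy
\begin{equation}\label{decomp}
d\,\h(P)=\sum_v d_v\lambda_v(P)\qquad(P\in E(k),\ P\neq O);
\end{equation}
see \cite[Thm.~VI.2.1]{SilvermanII}. Writing $\{t\}$ for the fractional part of $t$, put
\[
b(t)=\tfrac12\big(\{t\}^2-\{t\}+\tfrac16\big)\qquad(t\in\R/\Z).
\]

\medskip

{\em Finite places.} Let $\p_v$ be the prime ideal of $v$, and let $\delta_v$ and $\eta_v$ be its exponents in $\Delta_{E/k}$ and $\f_{E/k}$. Ogg's formula gives $\eta_v\leq\delta_v$, and $\eta_v=1$ when the reduction is multiplicative \cite[\S\S IV.10--11]{SilvermanII}. Define $\ell_v\geq0$ by $d_v\ell_v=\delta_v\log|\N_{k/\Q}(\p_v)|$. Put $n_v=\delta_v$ if the reduction is split multiplicative, and $n_v=1$ otherwise. In both cases $\eta_v\leq\delta_v/n_v$, so
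\begin{equation}\label{DF}
D=\sum_{v\nmid\infty}d_v\ell_v,\qquad F\leq\sum_{v\nmid\infty}\frac{d_v\ell_v}{n_v}.
\end{equation}
There is a homomorphism $r_v:E(k)\to\frac{1}{n_v}\Z/\Z$ such that
\begin{equation}\label{finite}
\lambda_v(P)\geq\ell_v\,b(r_v(P))\qquad(P\in 12E(k),\ P\neq O).
\end{equation}
Indeed, in the split multiplicative case $E(k_v)\cong k_v^\times/q^\Z$ with $\ord_v(q)=\delta_v$. If $u$ represents $P$ we take $r_v(P)=\ord_v(u)/\delta_v$, and (\ref{finite}) is read off from Tate's formula \cite[Thm.~VI.4.2]{SilvermanII}. In every other case we take $r_v=0$. The subgroup $E_0(k_v)$ of points with nonsingular reduction then has index at most $4$ in $E(k_v)$ \cite[Cor.~IV.9.2]{SilvermanII}, so it contains $12E(k)$. On $E_0(k_v)\setminus\{O\}$ one has $\lambda_v\geq\ell_v/12=\ell_v b(0)$ by \cite[Thm.~VI.4.1]{SilvermanII}.

\medskip

{\em Infinite places.} Here $E(\bar k_v)\cong\C^\times/q^\Z$, where $q=e^{2\pi i\tau}$ and $\tau$ lies in the standard fundamental domain. Thus
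\[
\ell_v:=\log|1/q|\geq\pi\sqrt3>5,
\]
and in particular $|q|<1/10$. Define the homomorphism $r_v:E(k)\to\R/\Z$ by $r_v(P)=\log|u|/\log|q|$, where $u$ represents $P$. For $P\neq O$ and $|q|<|u|\leq1$, \cite[Thm.~VI.3.4]{SilvermanII} states that
\[
\lambda_v(P)=\ell_v\,b(r_v(P))-\log|1-u|-\sum_{n\geq1}\log|(1-q^nu)(1-q^n/u)|.
\]
To write this symmetrically, set
\[
g(z)=\log\frac{\max\{1,|z|\}}{|1-z|},\qquad G_q(u)=\sum_{n\in\Z}g(q^nu).
\]
Since $g(1/z)=g(z)$ and $G_q(qu)=G_q(u)$, we have, for any representative $u$ of $P$,
\begin{equation}\label{infinite}
\lambda_v(P)=\ell_v\,b(r_v(P))+G_q(u).
\end{equation}

\section{Two Preliminary Lemmas}

The first lemma deals with $b$ and the second with $G_q$. Sums over $i\neq j$ run over ordered pairs.

\begin{lem}\label{gaps}
Let $t_1,\dots,t_N\in\R/\Z$, with repetitions allowed. Suppose that $m\geq0$ disjoint open arcs, each of length $a$, contain none of the $t_i$. Then
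\[
\sum_{i\neq j}b(t_i-t_j)\geq\frac{ma^3N^2-N}{12}.
\]
\end{lem}

\begin{proof}
Let $\psi(x)=\{x\}-\frac12$. For $x,t\in[0,1)$, the difference $\psi(x+t)-\psi(x)$ equals $t$ if $x<1-t$, and $t-1$ otherwise. As $\psi$ has mean $0$ and mean square $\frac1{12}$, this gives
\[
\int_0^1\psi(x)\psi(x+t)\,dx=\frac1{12}-\int_{1-t}^1\Big(x-\frac12\Big)dx=b(t).
\]
Hence the function $\Psi(x)=\sum_i\psi(x-t_i)$ satisfies
\[
\int_0^1\Psi(x)^2\,dx=\frac N{12}+\sum_{i\neq j}b(t_i-t_j).
\]
On each of the $m$ arcs, $\Psi$ is affine with slope $N$. If $c$ is its value at the midpoint, that arc contributes $\int_{-a/2}^{a/2}(c+Ny)^2\,dy\geq a^3N^2/12$ to the integral.
\end{proof}

\begin{lem}\label{vander}
Let $0<|q|\leq1/10$, and let $u_1,\dots,u_N\in\C^\times$ be distinct modulo $q^\Z$. Then
\[
\sum_{i\neq j}G_q(u_i/u_j)\geq-4N\log N-3N.
\]
\end{lem}

\begin{proof}
Let $z_1,\dots,z_M\in\C^\times$ be distinct, and numbered so that $|z_1|\leq\dots\leq|z_M|$. Among the $M!$ terms of the Vandermonde determinant $\det(z_i^{\,j-1})$, the diagonal term has the largest modulus. Therefore
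\[
\prod_{i<j}|z_i-z_j|\leq M!\prod_j|z_j|^{j-1}\leq M^M\prod_{i<j}\max\{|z_i|,|z_j|\},
\]
that is, $\sum_{i\neq j}g(z_i/z_j)\geq-2M\log M$.

We may assume that $|q|<|u_i|\leq1$ for all $i$. Apply the last inequality to the $M=N^2$ distinct numbers $q^su_i$ with $1\leq s,i\leq N$. An integer $n$ occurs $Nw_n$ times as a difference of two exponents $s$, where $w_n=\max\{0,1-|n|/N\}$. After division by $N$ we obtain
\begin{equation}\label{weighted}
\sum_{i\neq j}\sum_{n\in\Z}w_n\,g(q^nu_i/u_j)\geq-4N\log N-N\sum_{n\neq0}w_n\,g(q^n)\geq-4N\log N-\frac N2.
\end{equation}
The second step holds because $g(q^n)\leq-\log(1-10^{-|n|})\leq2\cdot10^{-|n|}$, and these bounds have sum $4/9$.

It remains to remove the weights. For $|z|\leq1$ we have $g(1/z)=g(z)\geq-\log(1+|z|)\geq-|z|$. Hence $g(q^nu_i/u_j)\geq-10^{1-|n|}$ for $n\neq0$. Since $0\leq1-w_n\leq|n|/N$, it follows that
\begin{equation}\label{tail}
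\sum_{i\neq j}\sum_{n\in\Z}(1-w_n)\,g(q^nu_i/u_j)\geq-2N\sum_{n\geq1}n\,10^{1-n}=-\frac{200N}{81}\geq-\frac{5N}2.
\end{equation}
The lemma is the sum of (\ref{weighted}) and (\ref{tail}).
\end{proof}

\section{Counting the Small Points}

Both theorems will be deduced from the following statement.

\begin{prop}\label{main}
Every subset $T\subseteq12E(k)$ with at least $2N_0$ elements contains points $P$ and $Q$ such that
\[
\h(P-Q)>\frac{D}{24d\sigma^2}.
\]
\end{prop}

\begin{proof}
Among the infinite places, choose $v_0$ so that $\ell=\ell_{v_0}$ is largest. Then $T$ contains $N=\lceil N_0\rceil$ distinct points $P_1,\dots,P_N$ whose images under $r_{v_0}$ lie all in $[0,\frac12)$ or all in $[\frac12,1)$. For each place $v$ put
\[
\Lambda_v=\sum_{i\neq j}\lambda_v(P_i-P_j).
\]

At an infinite place $v$, formula (\ref{infinite}), Lemma~\ref{gaps} with $m=0$, and Lemma~\ref{vander} give
\[
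\Lambda_v\geq-N\Big(\frac{\ell}{12}+4\log N+3\Big).
\]
At $v_0$ we may take $m=1$ and $a=\frac12$ instead, which adds $\ell N^2/96$ to the right side. Using $\sum_{v\mid\infty}d_v=d$ and $d_{v_0}\geq1$, and then $\ell>5$ and $N>8d$, we find
\begin{equation}\label{archsum}
\begin{split}
\sum_{v\mid\infty}d_v\Lambda_v&\geq dN\Big(\frac{\ell}{12}\Big(\frac N{8d}-1\Big)-4\log N-3\Big)\\
&>4dN\Big(\frac N{80d}-\log N-1\Big)\geq0.
\end{split}
\end{equation}
For the last step, note that $1+\log x\leq x$ and $N\geq160d\log(160d)$ imply
\[
1+\log N\leq\frac N{160d}+\log(160d)\leq\frac N{80d}.
\]

At a finite place $v$, the points $r_v(P_i)\in\frac1{n_v}\Z/\Z$ avoid $n_v$ disjoint open arcs of length $1/n_v$. So (\ref{finite}) and Lemma~\ref{gaps} give
\[
\Lambda_v\geq\frac{\ell_v}{12}\Big(\frac{N^2}{n_v^2}-N\Big).
\]
By (\ref{DF}) and the Cauchy--Schwarz inequality, $F^2\leq D\sum_{v\nmid\infty}d_v\ell_v/n_v^2$. Thus $\sum_{v\nmid\infty}d_v\ell_v/n_v^2\geq D/\sigma^2$, an inequality which is trivial if $D=0$. Since $N\geq2\sigma^2$, we conclude that
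\begin{equation}\label{finsum}
\sum_{v\nmid\infty}d_v\Lambda_v\geq\frac D{12}\Big(\frac{N^2}{\sigma^2}-N\Big)\geq\frac{N^2D}{24\sigma^2}.
\end{equation}

Adding (\ref{archsum}) and (\ref{finsum}) and using (\ref{decomp}), we get
\[
\sum_{i\neq j}\h(P_i-P_j)>\frac{N^2D}{24d\sigma^2}.
\]
The sum has fewer than $N^2$ terms, so one of them exceeds $D/(24d\sigma^2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{torsion} and \ref{lang}]
The torsion points all belong to the set
\[
S=\Big\{P\in E(k)\ \Big|\ \h(P)\leq\frac{D}{13824\,d\sigma^2}\Big\}.
\]
For $P,Q\in S$ the parallelogram law gives
\[
\h(12P-12Q)\leq288\big(\h(P)+\h(Q)\big)\leq\frac{D}{24d\sigma^2}.
\]
By Proposition~\ref{main}, the set $\{12P\mid P\in S\}$ has fewer than $2N_0$ elements. Multiplication by $12$ is at most $144$-to-one, so $|S|<288N_0$. This proves Theorem~\ref{torsion}. As $13824<2^{13}\cdot3$, it also recovers the count of small points in \cite[Prop.~7]{Petsche}.

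Now let $P\in E(k)$ have infinite order. The points $12nP$, for integers $0\leq n\leq2N_0$, are distinct, and there are more than $2N_0$ of them. The difference of any two has height at most $(24N_0)^2\,\h(P)$. Proposition~\ref{main} therefore gives $(24N_0)^2\,\h(P)>D/(24d\sigma^2)$. Since $24^3=13824$ and $13824\cdot160^2<4\cdot10^8$, Theorem~\ref{lang} follows.
\end{proof}

\end{document}
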